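# Irreducibility and hard pairs in the table of genus two handlebody-knots with seven crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We simplify the topological part of the classification of genus two handlebody-knots with seven crossings. The finite enumeration and the invariant computations are taken from Bellettini–Paolini–Paolini–Wang. The reducible case is proved in full, without a computer.

## 1. Introduction

By a *handlebody-knot* we mean a genus two handlebody $V$ embedded in $S^3$. Two of them are *equivalent up to mirror image* if some homeomorphism of $S^3$ carries one to the other. The *crossing number* $c(V)$ is the least number of crossings in a diagram of a spine of $V$. We call $V$ *reducible* if some sphere meets it in a single essential disk. In that case $V$ is the *1-sum* $K_1\text{--}K_2$ of two knots.

Ishii–Kishimoto–Moriuchi–Suzuki [8] showed that, up to mirror image, exactly 21 irreducible handlebody-knots have at most six crossings. Bellettini–Paolini–Paolini–Wang [1] settled the next case. They report that Ishii and Kishimoto independently found a table of the same size.

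**Theorem 1.1** ([1]). *Up to mirror image, the irreducible handlebody-knots with crossing number seven are the entries $7_1,\dots,7_{69}$ of [1, Table 1], and these are distinct.*

**What follows falls short of an independent proof of Theorem 1.1.** We take three inputs from [1] and its companion [2]:

- **(A)** the finite enumeration of diagrams and their identification by moves (Section 3);
- **(B)** the computed finite-group invariants (Section 4);
- **(C)** the descriptions of the fourteen entries that these invariants fail to separate (Section 6.3).

We have neither repeated nor shortened (A) and (B). We prove all the remaining steps, of which the main two follow. Knots carry a prefix K, and $\mathrm K0_1$ is the unknot.

**Theorem 1.2.** *If $c(K_1\text{--}K_2)\le 7$, then $c(K_1\text{--}K_2)=c(K_1)+c(K_2)$. Up to mirror image, exactly nine reducible handlebody-knots have crossing number seven:*
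$$\mathrm K7_i\text{--}\mathrm K0_1\ \ (1\le i\le7),\qquad(\mathrm K4_1\#\mathrm K3_1)\text{--}\mathrm K0_1,\qquad \mathrm K4_1\text{--}\mathrm K3_1 .$$

**Theorem 1.3.** *In each of the following pairs, as described in (C), the two members are inequivalent up to mirror image:*
$$(5_1,7_{52}),\ (7_{43},7_{44}),\ (7_{40},7_{41}),\ (6_{12},7_{39}),\ (7_{59},7_{60}),\ (7_{66},7_{67}),\ (7_{64},7_{65}).$$

Theorem 1.2 uses none of the three inputs and recovers [1, Theorem 1.2]. Its first assertion is open without a bound on the crossing number; see [3, Section 3]. It makes irreducibility a consequence of (B). In [1], irreducibility needs rank bounds for all 69 groups, the congruence tests of [4], and a separate argument for $7_{49}$.

The proof of Theorem 1.3 in [1] draws on uniqueness and symmetry theorems from six papers [2, 5, 6, 9, 17, 18]. We use none of those theorems. All fourteen exteriors are built from handlebodies by gluing along annuli, and one cut-and-paste argument shows that homeomorphisms respect the gluing.

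Distinguishing handlebody-knots by a canonical annulus or its slope is an established idea [1, 2, 9, 11, 12]. Lemma 6.1 is an elementary case of characteristic submanifold theory [10], and Ozawa–Wang [14] analyze rectangles and annuli in a similar way. The looping operation is due to Wang [18].

Section 3 treats completeness, and Section 4 reduces the rest of Theorem 1.1 to Theorems 1.2 and 1.3. These are proved in Sections 5 and 6.

## 2. Preliminaries

We work in the PL category and write $E(X)$ for the exterior of $X$. An annulus is *essential* if it is incompressible and $\partial$-incompressible. In an irreducible, $\partial$-irreducible manifold, every incompressible annulus is essential or $\partial$-parallel.

### 2.1. Diagrams

Splitting a vertex creates no crossings, so we take all spines to be $\theta$-graphs or handcuff graphs. A diagram is *3-connected* if its underlying plane graph cannot be disconnected by deleting one or two edges.

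### 2.2. Knots

We use the knot table [15] and the following facts.

**(K1)** A knot with at most seven crossings is trivial, two-bridge, or the sum of a trefoil with a trefoil or a figure-eight knot. These sums have crossing numbers six and seven, respectively.

**(K2)** Every incompressible torus in a two-bridge knot exterior is $\partial$-parallel [16]. For two-bridge knots $J_1,J_2$, the exterior of $J_1\#J_2$ consists of $E(J_1)$, $E(J_2)$ and $(\text{pair of pants})\times S^1$. So its incompressible tori are $\partial$-parallel or isotopic to some $\partial E(J_i)$.

**(K3)** Every homeomorphism between exteriors of nontrivial knots extends to $S^3$ [7].

### 2.3. Handlebodies

Let $N$ be a genus two handlebody.

**(H1)** A separating incompressible annulus cuts $N$ into two handlebodies. By Euler characteristic, one is a solid torus. The annulus is $\partial$-parallel unless it winds $n\ge2$ times around this solid torus.

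**(H2)** Suppose an essential disk meets a curve $r\subset\partial N$ at most twice. Then $\pi_1N$ has a basis $a,b$ in which $r$ is conjugate to
$$a^mb^n\qquad\text{or}\qquad ab^ma^{-1}b^n .$$
To see this, cut along the disk and read off the word, noting that $ab^mab^n=(ab^m)^2b^{n-m}$. If a second curve misses the disk, the basis can be chosen so that this curve is conjugate to a power of $b$.

## 3. Completeness

The following reduction is that of [1, Section 3.2].

**Lemma 3.1.** *Let $D$ be a minimal diagram of an irreducible $V$ with $c(V)=7$. Then $D$ is 3-connected, or it arises by tying a knot into an edge of a 3-connected diagram with two, three or four crossings.*

*Proof.* A cut consisting of one edge would make $V$ reducible. A cut consisting of two edges leaves an even number of trivalent vertices on each side, so one side is a diagram of an arc. By minimality, this arc has at least three crossings. Replace it by a plain arc, and repeat until the diagram $D_0$ is 3-connected. At most two steps occur.

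If $D_0$ has no crossing, it is a planar $\theta$-graph, and one of its edges carries no knot. Contracting that edge shows that $V$ is reducible. If $D_0$ has one crossing, a bigon joins the crossing to a vertex. Twisting the vertex removes the crossing, contrary to minimality. So $D_0$ has at least two crossings, and at most one step occurred. ∎

**Input (A)** ([1, Sections 3.1, 3.2 and 4.1]). *Up to mirror image, each seven-crossing handlebody-knot diagram of one of these two forms represents some $7_i$, a 1-sum, or a handlebody-knot with fewer crossings.*

Hence every irreducible $V$ with $c(V)=7$ occurs in the table.

## 4. No duplicates in the table

Let $\mathcal L$ be the list consisting of the 69 entries $7_i$, the 21 irreducible entries of [8], and the 1-sums with $c(K_1)+c(K_2)\le7$.

**Input (B)** ([1, Sections 3.1 and 4.1]). *Invariants defined by homomorphisms to finite groups separate each $7_i$, up to mirror image, from every other member of $\mathcal L$, except within the seven pairs of Theorem 1.3.*

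*Proof of Theorem 1.1, given (A)–(C).* By (B) and Theorem 1.3, each $7_i$ differs from every other member of $\mathcal L$. In particular, the table has no duplicates.

Each $7_i$ has a seven-crossing diagram. If it were reducible, Theorem 1.2 would make it one of the 1-sums in $\mathcal L$. So it is irreducible. It is not among the 21 entries of [8], so its crossing number is seven. Completeness was shown in Section 3. ∎

## 5. Irreducibility

*Proof of Theorem 1.2.* Let $V=K_1\text{--}K_2$. Joining minimal knot diagrams by an arc gives $c(V)\le c(K_1)+c(K_2)$.

The exterior $E(V)$ is a boundary connected sum of two knot exteriors. It therefore contains disjoint copies $X_1,X_2$ of them, where the complement of $X_i$ is a solid torus of knot type $K_i$ containing $V$. Let $w_i\colon H_1(V)\to\mathbb Z$ be the winding number in this solid torus. Then $w_i(K_j)=\delta_{ij}$.

**Claim.** *If $J\subset V$ is a knot with $c(J)\le7$, then $\sum_{w_i(J)\neq0}c(K_i)\le c(J)$.*

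Discard the indices for which $K_i$ is trivial or $w_i(J)=0$. For each remaining index, $\partial X_i$ is incompressible in $E(J)$. By (K1) and (K2), $X_i$ is isotopic either to $E(J)$ minus a collar or to the exterior of a prime summand of $J$. This proves the claim if at most one index remains.

Suppose both remain. Since $X_1$ and $X_2$ are disjoint, neither is $E(J)$ minus a collar. Their boundaries are not parallel, because parallel tori bound nested submanifolds of $E(J)$. Thus $J=K_1\#K_2$, and (K1) gives the claim.

Now take a minimal diagram of $V$, with spine $\Gamma$. Every cycle of $\Gamma$ has crossing number at most $c(V)\le7$. If some cycle has both winding numbers odd, the claim gives $c(K_1)+c(K_2)\le c(V)$. A $\theta$-graph always has such a cycle, since its cycles represent all three nonzero classes of $H_1(V;\mathbb Z/2)$.

Otherwise $\Gamma$ is a handcuff graph whose loops have winding numbers $(1,0)$ and $(0,1)$ modulo 2. By the claim, the loops have at least $c(K_1)$ and $c(K_2)$ self-crossings, respectively. These crossings are distinct, so the same inequality holds.

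The solutions of $c(K_1)+c(K_2)=7$ give the stated list up to mirror image, because $\mathrm K0_1$ and $\mathrm K4_1$ are amphichiral. Finally, $\pi_1E(V)$ is the free product of the two knot groups. These are freely indecomposable, so they are determined by $V$. The last entry is the only one without a cyclic factor. The Alexander polynomial of the noncyclic factor separates the other eight. ∎

## 6. Hard pairs

### 6.1. Gluing along annuli

Let $N$ be a handlebody-knot exterior, and let $\gamma\subset\partial N$ be a union of $k\ge1$ disjoint, essential, pairwise nonparallel curves. Call $(N,\gamma)$ *rigid* if:

- **(R1)** every essential disk in $N$ meets $\gamma$ at least three times;
- **(R2)** every incompressible annulus in $N$ disjoint from $\gamma$ is $\partial$-parallel.

Adding curves to $\gamma$ preserves rigidity. Let $\mathcal A\subset\partial N$ be a regular neighborhood of $\gamma$. An *extension* of $(N,\gamma)$ is an orientable manifold $E=N\cup_{\mathcal A}W$ of one of three types:

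- **(a)** $W$ is a solid torus, $k\in\{2,3\}$, and the annuli of $\mathcal A$ are longitudinal;
- **(b)** $W$ is a solid torus, $k=1$, and $\mathcal A$ winds twice around $W$;
- **(c)** $W$ is a trefoil exterior, $k=1$, and $\mathcal A$ is meridional.

In each type, every essential disk of $W$ meets $\gamma$ at least twice. Also, every incompressible annulus of $W$ disjoint from $\gamma$ is $\partial$-parallel in $W$. In type (c) this holds because the trefoil is prime.

**Lemma 6.1.** *An extension $E$ of a rigid pair is irreducible and $\partial$-irreducible. Up to isotopy, its essential annuli are the components of $\mathcal A$. Any homeomorphism $f\colon E\to E'$ between two such extensions, of the same type and with the same $k$, is isotopic to one carrying $(N,\gamma,W)$ to $(N',\gamma',W')$.*

*Proof.* No essential disk of $N$ or $W$ meets $\gamma$ fewer than twice. Hence the annuli of $\mathcal A$ are essential. The usual innermost circle and outermost arc arguments then show that $E$ is irreducible and $\partial$-irreducible.

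Let $B$ be a union of disjoint essential annuli, isotoped to minimize $|B\cap\mathcal A|$. Each component of the intersection is a spanning arc of both surfaces or a core of both.

Suppose there is an arc. Then some component of $B\cap N$ is a rectangle, that is, a disk meeting $\gamma$ twice. By (R1) it cuts a ball off $N$, and this ball meets $\mathcal A$ in a rectangle. Pushing $B$ across the ball reduces the intersection.

So there are only circles, and we may take $\gamma$ disjoint from them. Suppose a component $B_0$ of $B\cap N$ meets $\mathcal A$. By (R2), $B_0$ is parallel to an annulus $P\subset\partial N$. No two curves of $\gamma$ are parallel, so $P\cap\mathcal A$ is a single annulus. Pushing $B$ across the parallelism again reduces the intersection. Therefore $B\cap\mathcal A=\emptyset$.

Each component of $B$ is now parallel to an annulus $P$ in $\partial N$ or $\partial W$. We can choose $P$ to contain at most one component of $\mathcal A$; in type (a), an annulus in $W$ is parallel to both sides, and $k\le3$. Since $B$ is essential, $P$ contains exactly one. So each component of $B$ is parallel to a component of $\mathcal A$.

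Apply this to $f(\mathcal A)\subset E'$. If $k=2$, the two annuli are parallel through $W$. If $k=3$, they are pairwise nonparallel. In every case, an isotopy gives $f(\mathcal A)=\mathcal A'$. Then $f(N)=N'$, because $\chi(N)=-1$ and $\chi(W')=0$. ∎

### 6.2. Two $\theta$-graphs

Let $\theta_3$ and $\theta_4$ consist of the trefoil and the figure-eight knot, respectively, in two-bridge position, together with the upper tunnel $\tau$. Call the vertices $v,v'$ and the other two edges $e_x,e_y$.

The exterior of either graph is the exterior of the lower trivial tangle. It is thus a handlebody, whose group is free on the meridians $x,y$ of $e_x,e_y$. We orient these coherently along the knot. The meridian $r$ of $\tau$ is the two-bridge relator. In $H:=E(\theta_3)$,
$$r=xyxy^{-1}x^{-1}y^{-1},\qquad [r]=[x]-[y]\in H_1(H).$$
Unlike $x$ and $y$, the element $r$ belongs to no basis of $\pi_1H$, since the trefoil group is not cyclic.

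**Lemma 6.2.** *The following pairs are rigid:*

1. *$(H,x\cup r)$;*
2. *$(N,\gamma)$, where $N$ is a genus two handlebody and attaching a 2-handle along the curve $\gamma$ gives the figure-eight knot exterior.*

*Proof.* (1) The classes $[x],[r]$ form a basis of $H_1(H)$. Suppose an essential disk meets $x\cup r$ at most twice. The trefoil group is not a free product of cyclic groups, so the disk meets $r$ twice and misses $x$. In the basis of (H2), $x$ is conjugate to $b^{\pm1}$, so $a$ has exponent sum $\pm1$ in $r$. Then $r$ is conjugate to $a^{\pm1}b^n$, which belongs to a basis. This is a contradiction.

Now consider an incompressible annulus that misses $x\cup r$ and is not $\partial$-parallel. If it is nonseparating, intersection with it defines a surjection $H_1(H)\to\mathbb Z$. If it separates, let $H'$ be its genus two side. Then (H1) gives a surjection $H_1(H)\to H_1(H,H')\cong\mathbb Z/n$ with $n\ge2$. Either map kills both $[x]$ and $[r]$, which is impossible.

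(2) Suppose a relator from (H2) presents a knot group. Its Alexander polynomial then has all its roots on the unit circle, or has degree at most one. Neither holds for $t^2-3t+1$. This proves (R1).

Let $A\subset N$ be an incompressible annulus missing $\gamma$. The figure-eight knot exterior $X$ is hyperbolic, so $A$ is compressible or $\partial$-parallel in $X$. In either case it separates. By (H1), $A$ cuts off a solid torus $U\subset N$, around which it winds $n$ times. If $\gamma\subset\partial U$, then $\gamma$ is parallel to $\partial A$, and we slide it off $U$.

Suppose $n\ge2$. A compressing disk for $A$ in $X$, together with $U$, would give a punctured lens space in $S^3$. If instead $A$ were $\partial$-parallel in $X$, the parallelism would lie outside $U$, making $X$ a solid torus. Both are impossible, so $n=1$. ∎

For tunnels, the next lemma is contained in [6, Theorem 16.2]. The cases we need have a direct proof.

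**Lemma 6.3.** *Let $K$ be a trefoil or the figure-eight knot, with double branched cover $\Sigma$. Let $\sigma$ be an arc attached to $K$ whose preimage represents a nonzero class $s\in H_1(\Sigma)$. Then every self-homeomorphism of $E(K\cup\sigma)$ preserving the meridian of $\sigma$ preserves orientation.*

*Proof.* The homeomorphism extends to $E(K)$, preserving $\sigma\cap E(K)$. By (K3) it extends to $(S^3,K)$, and so it lifts to $\Sigma$. Changing $\sigma$ near $K$ does not affect $s$, because the preimage of $K$ is null-homologous. Hence the lift sends $s$ to $\pm s$.

If it reversed orientation, the linking form would satisfy $\operatorname{lk}(s,s)=-\operatorname{lk}(s,s)$. This is impossible for a nondegenerate form on $H_1(\Sigma)=\mathbb Z/3$ or $\mathbb Z/5$. ∎

The lemma applies to $\sigma=\tau$. Indeed, the preimage of $\tau$ is the core of a Heegaard solid torus of the lens space $\Sigma$, so it generates $H_1(\Sigma)$.

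### 6.3. The fourteen entries

Choose a vertex of a spine and one half-edge there, the *stem*. Detach the stem, so that the other two half-edges form one strand. Then end the stem on a small *ring* encircling that strand. This operation is called *looping*.

The disk bounded by the ring meets the new exterior in the *ring annulus*. Cutting along this annulus recovers the old exterior. Thus the new exterior is an extension of type (a), along the meridians of the two joined half-edges.

Let $\Gamma_3$ be the looping of $\theta_3$ at $v$ with stem $e_y$. Let $\Gamma_4$ be the looping of $\theta_4$ at $v$ with stem $\tau$. In either exterior, let $A_0$ be the ring annulus and $\mu$ the meridian of the ring. The meridian of the stem cuts off a once-punctured torus $T\supset\mu$ from the boundary. The curve $\lambda=\partial A_0\cap T$ is the preferred longitude of the ring, and $\mu$ meets $A_0$ once.

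Put $E_0=E(\Gamma_3)$. Write $N[u_1,\dots,u_k]$ for an extension of type (a) in which the oriented curves $u_i$ become coherently oriented longitudes of $W$.

**Input (C).** *Up to mirror image and the order within a row, the entries are as follows.*

| Entries | Description | Exterior |
|---|---|---|
| $5_1$ | $\Gamma_3$ | $H[x,r]$ |
| $7_{52}$ | the two-string tangle of $5_1$ outside the ring and stem, with the ends of one string exchanged | $H[x,r^{-1}]$ |
| $7_{43}$ | $\Gamma_3$ looped at $v'$ with stem $e_x$ | $H[x,y^{-1},r]$ |
| $7_{44}$ | $\Gamma_3$ looped at $v'$ with stem $\tau$ | $H[x,y,r]$ |
| $7_{40},7_{41}$ | $\Gamma_3$ looped at the vertex on its ring, with either end of the ring as stem | $E_0[\mu,y^{\pm1}]$ |
| $7_{59},7_{60}$ | $\Gamma_3$ with its ring replaced by the $(2,\pm1)$-cable | type (b) |
| $6_{12},7_{39}$ | $\Gamma_4$ with its ring replaced by the $(2,\pm1)$-cable | type (b) |
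| $7_{66},7_{67}$ | $\theta_4$ with a right or left trefoil tied in $\tau$ | type (c) |
| $7_{64},7_{65}$ | the $(2,4)$-torus link with its tunnel, with a right or left trefoil tied in the tunnel | type (c) |

To obtain the signs for the loopings of $\theta_3$, orient its edges towards $v$. Their meridians then sum to zero in homology, so we may take them to be $x,y^{-1},r^{-1}$. Joining two half-edges identifies one of these with the inverse of another.

For $7_{43}$ and $7_{44}$, two of the four gluing annuli are parallel in $\partial H$. There $W$ is the union of the two thickened ring annuli and a collar of the annulus in $\partial H$ containing the parallel pair.

*Remark.* We reconstructed (C) from the text of [1, Sections 3.2, 4.1 and 6] and [2, Section 1], without access to the drawings. That text is least explicit for $7_{40}$ and $7_{41}$. As a check, we counted by hand the conjugacy classes of homomorphisms to $\mathrm{SL}_2(\mathbb Z/5)$. We obtained 724 for our models of $7_{40},7_{41}$ and 684 for those of $7_{43},7_{44}$. These are the values that single out the two pairs in [1]. The counts are not reproduced here, and (C) remains an input.

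**Lemma 6.4.** *For $\Gamma=\Gamma_3$ or $\Gamma_4$, the pair $(E(\Gamma),\mu)$ is rigid, and all its self-homeomorphisms preserve orientation.*

*Proof.* By Lemmas 6.1 and 6.2(1), $E_0$ is $\partial$-irreducible and $A_0$ is its only essential annulus up to isotopy. As $\mu$ meets $A_0$ once, $(E_0,\mu)$ is rigid. A self-homeomorphism of $E_0$ is isotopic to one preserving $H$ and $x\cup r$. It cannot exchange $x$ and $r$, so Lemma 6.3 applies.

The group of $E(\Gamma_4)$ is $\langle x,y,t\mid txt^{-1}=y\rangle$, which is free. So $E(\Gamma_4)$ is a handlebody. Attaching a 2-handle along $\mu$ cuts the ring open and leaves the figure-eight knot exterior. Lemma 6.2(2) gives rigidity.

Moreover, $\Gamma_4$ has the same neighborhood as $K\cup\sigma$, where $K$ is the figure-eight knot and $\sigma$ runs along $\tau$, around the ring, and back. The meridian of $\sigma$ is $\mu$. Going around the ring exchanges the two sheets of $\Sigma$, so the preimage of $\sigma$ is homologous to twice that of $\tau$. This class is nonzero in $\mathbb Z/5$, and Lemma 6.3 applies. ∎

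### 6.4. Proof of Theorem 1.3

For each pair, suppose a homeomorphism $f$ of $S^3$ carries one member to the other. Isotopies of the exterior extend to $S^3$, so we may adjust $f$ as in Lemma 6.1.

**The pair $(5_1,7_{52})$.** We obtain a self-homeomorphism of $H$ that preserves each of $x,r$ and reverses exactly one of them. Hence some automorphism $\varphi$ of $\pi_1H$ has $\varphi(x)=x^\varepsilon$ and $\varphi(r)$ conjugate to $r^{-\varepsilon}$, where $\varepsilon=\pm1$.

By Nielsen [13], an element forming a basis with $x$ has the form $x^izx^j$ with $z=y^{\pm1}$. So $\varphi(r)$ is conjugate to the cyclically reduced word
$$z\,x^{\varepsilon}z^{-1}x^{-\varepsilon-i-j}z^{-1}x^{\varepsilon}.$$
In this word, cyclically consecutive $y$-letters of opposite sign are separated by $x^{\varepsilon}$. In $r^{-\varepsilon}$ they are separated by $x^{-\varepsilon}$. This is a contradiction.

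**The pair $(7_{43},7_{44})$.** The pair $(H,x\cup y\cup r)$ is rigid. So $f$ preserves $H$ and carries the oriented curves $x,y^{-1},r$ to $x,y,r$, up to order and simultaneous reversal. It preserves the curve $r$, the only one that belongs to no basis. The relation $[r]=[x]+[y^{-1}]$ then gives $[r]=[x]+[y]$, which is false.

**The pair $(7_{40},7_{41})$.** By Lemma 6.4, $(E_0,\mu\cup y)$ is rigid. Since $y$ separates $\partial E_0$ and $\mu$ does not, we obtain a self-homeomorphism $h$ of $E_0$ that preserves each curve. It reverses exactly one of them.

By Lemma 6.4, $h$ preserves orientation. It also preserves $T$, so it preserves the direction of $y=\partial T$.

After an isotopy, $h$ preserves $A_0$. It does not exchange the two sides of $A_0$, which correspond to $x$ and $r$. Hence it preserves the homomorphism $H_1(E_0)\to\mathbb Z$ counting signed passages through $A_0$. This takes the value $\pm1$ on $\mu$, so $h$ preserves the direction of $\mu$ as well. This is a contradiction.

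**The pairs $(7_{59},7_{60})$ and $(6_{12},7_{39})$.** Let $\Gamma$ be $\Gamma_3$ or $\Gamma_4$. Let $U$ be the solid torus neighborhood of its ring, and let $\mathcal A_\pm\subset T$ be an annulus with core $\gamma_\pm=\mu\pm2\lambda$. Cabling the ring amounts to removing all of $U$ except a collar of $\partial U\setminus\mathcal A_\pm$. So the two exteriors are extensions of type (b) of the pairs $(E(\Gamma),\gamma_\pm)$.

Dehn twists along $A_0$ carry $\mu$ to $\gamma_\pm$ and preserve orientation. By Lemma 6.4, both pairs are therefore rigid, and every homeomorphism between them preserves orientation. By Lemma 6.1, $f$ then preserves orientation and carries $\mathcal A_+$ to $\mathcal A_-$.

However, the two boundary circles of $\mathcal A_\pm$ are parallel $(2,\pm1)$-curves on the unknotted torus $\partial U$. Oriented in parallel, they have linking number $\pm2$. This is a contradiction.

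**The pair $(7_{66},7_{67})$.** The exteriors are extensions of type (c) of $(E(\theta_4),r)$, which is rigid by Lemma 6.2(2). By Lemmas 6.1 and 6.3, $f$ preserves orientation and carries the right-handed trefoil exterior to the left-handed one. By (K3), this contradicts the chirality of the trefoil.

**The pair $(7_{64},7_{65})$.** Let $L$ be the $(2,4)$-torus link, $N$ the handlebody exterior of $L$ and its tunnel, and $\gamma$ the meridian of the tunnel. Both exteriors are extensions of type (c) of $(N,\gamma)$. We do not need rigidity here: the proof of Lemma 6.1 still applies to $B=f(\mathcal A)$.

Since $L$ has nonzero linking number, the first homology of each once-punctured torus in $\partial N\setminus\gamma$ injects into $H_1(N)$. Therefore:

$(*)$ Every essential curve of $\partial N$ that misses $\gamma$ and is null-homologous in $N$ is parallel to $\gamma$.

Rigidity entered the proof of Lemma 6.1 in three places, which we check in turn.

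1. *No essential disk of $N$ meets $\gamma$ fewer than twice.* One intersection is impossible because $\gamma$ separates. By $(*)$, a disk missing $\gamma$ would have boundary parallel to $\gamma$, and $L$ would be split.
2. *Arcs of intersection can be removed.* Use a rectangle of $B$ in the trefoil exterior, which is $\partial$-irreducible.
3. *Each annulus of $B\cap N$ is $\partial$-parallel in $N$.* Like the core of $\mathcal A$, the core of $B$ is null-homologous in the exterior. The inclusion of $N$ is an isomorphism on $H_1$. By $(*)$, both boundary curves of the annulus are therefore parallel to $\gamma$, so it separates $N$. By (H1) it cuts off a solid torus. Since $\gamma$ bounds a disk outside $N$, winding number $n\ge2$ would give a punctured lens space in $S^3$.

So we may assume that $f(\mathcal A)=\mathcal A'$, and $f$ matches the two trefoil exteriors. The curves of $\partial\mathcal A$ bound meridian disks of the knotted tunnel. Cutting along these disks shows that $f$ carries $L$ to a link isotopic to $L$.

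The link $L$ is chiral, because its double branched cover is the lens space $L(4,1)$ and $-1$ is not a square modulo 4. Hence $f$ preserves orientation, which again contradicts the chirality of the trefoil. ∎
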